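\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\Clq}{\mathrm{Clq}}
\newcommand{\calC}{\mathcal{C}}

\title{Lov\'asz--Schrijver Lower Bounds for Every Ramsey Graph\\ via Robust OR Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almost every $n$-vertex graph has no clique or independent set of size $2\log_2 n$. Is there even one graph for which this is easy to prove? Lauria, Pudl\'ak, R\"odl and Thapen showed that the answer is no for resolution. We show that the answer is also no for the semidefinite Lov\'asz--Schrijver hierarchy, where the known lower bounds concern random graphs.

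Our first result is on the number of rounds. For \emph{every} $n$-vertex graph, ruling out both a clique and an independent set of size $k$ takes $\Omega(\log n/\log^2 k)$ rounds, even when Chv\'atal--Gomory cuts are allowed. For $k=O(\log n)$ this is $\Omega(\log n/(\log\log n)^2)$, whereas $O(\log n)$ rounds suffice. The bound extends to any fixed number of colors.

Our second result is on proof size. For $k=O(\log n)$, branch-and-bound needs $n^{\Omega(\log n)}$ leaves on every graph, even when each leaf may use $c\log n/(\log\log n)^2$ rounds. This is optimal up to the constant in the exponent. The proofs extract an approximate vector coloring from the last round of a refutation, and then combine the colors using the robust OR polynomial of Narang and Tang.
\end{abstract}

\section{Introduction}

The probabilistic method often shows that almost every object has some property, while giving no way to verify the property for any particular object. Ramsey graphs are the standard example. Erd\H{o}s \cite{Erdos} proved that almost every graph on $n$ vertices has no clique or independent set of size $2\log_2 n$. The explicit graphs of Li \cite{Li} have no clique or independent set of size $(\log n)^{O(1)}$, but their analysis is intricate. This leads to the following question: does there exist a Ramsey graph whose Ramsey property has a simple certificate?

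Lauria, Pudl\'ak, R\"odl and Thapen \cite{LPRT} studied this question in proof complexity. They showed that for every graph, resolution needs size $n^{\Omega(\log n)}$ to rule out cliques and independent sets of size $O(\log n)$, when vertices are encoded in binary. The quantifier ``every'' is what makes this difficult. A Ramsey graph need only be pseudorandom in a weak sense, and it might have been designed around a certificate.

The most successful efficient certificates for small clique number come from semidefinite programming. For the random graph $G(n,1/2)$ their limits are well understood. Feige and Krauthgamer \cite{FK} showed that the Lov\'asz--Schrijver hierarchy \cite{LS} needs $\Theta(\log n)$ rounds, and Barak, Hopkins, Kelner, Kothari, Moitra and Potechin \cite{BHKKMP} proved lower bounds for the stronger sum-of-squares hierarchy. Both arguments rest on eigenvalue estimates for random matrices, which are not available for an arbitrary Ramsey graph. To our knowledge, it was open whether a constant number of Lov\'asz--Schrijver rounds can certify some family of Ramsey graphs. We settle this question.

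We first describe the proof system; see \cite{LS,Chvatal,GHP} for background. Let $G$ be a graph, $U\subseteq V(G)$ a nonempty set, and $\kappa\ge1$ an integer. The system $\Clq(G,U,\kappa)$ has variables $(x_v)_{v\in U}$ and asserts that the following affine functions, called axioms, are nonnegative:
\begin{equation}\label{eq:axioms}
1,\qquad x_v,\qquad 1-x_v,\qquad 1-x_u-x_v\quad(u\ne v,\ uv\notin E(G)),\qquad \pm\Big(\sum_{v\in U}x_v-\kappa\Big).
\end{equation}
Its $0/1$ solutions are the $\kappa$-cliques in $U$. We write $\Clq(G,\kappa)$ when $U=V(G)$. A derivation starts with the convex cone $\calC$ generated by the axioms and enlarges it in rounds of two kinds.
\begin{itemize}
\item A \emph{lifting round} replaces $\calC$ by the cone of all affine functions $f$ that satisfy a polynomial identity
\begin{equation}\label{eq:lift}
f=\sum_{v\in U}x_vg_v+\sum_{v\in U}(1-x_v)h_v+\sum_{v\in U}c_v(x_v^2-x_v)+\sum_j q_j^2,
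\end{equation}
where $g_v,h_v\in\calC$, the $c_v$ are real numbers, and the $q_j$ are affine functions.
\item A \emph{cutting round} replaces $\calC$ by the cone generated by $\calC$ and all affine functions $f$ with integer coefficients and integer constant term such that $f+\theta\in\calC$ for some real $\theta<1$.
\end{itemize}
A lifting round is one round of the semidefinite Lov\'asz--Schrijver procedure, and a cutting round is one round of Chv\'atal--Gomory cuts. Both preserve nonnegativity at the $0/1$ solutions. A \emph{refutation of rank $d$} is a sequence of at most $d$ rounds after which $-1\in\calC$.

For the weakest semidefinite certificate, there is a short argument that applies to every graph. Lov\'asz \cite{Lovasz} showed that $\vartheta(G)\vartheta(\overline G)\ge n$, so the theta number cannot certify a bound below $\sqrt n$ for both $G$ and $\overline G$. The reason is that certificates for the two colors can be multiplied. This breaks down after a single lifting round. Such a round includes the nonnegativity constraints of the Schrijver number $\vartheta'$ \cite{Schrijver}, and $\vartheta'$ is not multiplicative.

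Recently, Narang and Tang \cite{NT} found a substitute for multiplication. They compose Schrijver certificates using a robust OR polynomial, at a quasipolynomial cost. They do not consider the certification of Ramsey graphs, but applying their theorem to $G\boxtimes\overline G$ gives $\max\{\vartheta'(G),\vartheta'(\overline G)\}\ge\exp(\Omega(\sqrt{\log n}))$. Our first theorem carries their composition through the whole hierarchy, paying the quasipolynomial cost once per round and color.

\begin{theorem}\label{thm:rank}
There is an absolute constant $C>0$ such that the following holds for all integers $r,k\ge2$ and $d\ge1$. Let $G_1,\ldots,G_r$ be graphs on the same $n$ vertices whose union is complete. If $\Clq(G_i,k)$ has a refutation of rank $d$ for every $i\in[r]$, then
\[
\log n\le C\,d\,r^2\log r\,\log^2k.
\]
\end{theorem}

We record two consequences for $r=2$. Let $D(n,k)$ be the least $d$ such that, for some $n$-vertex graph $G$, both $\Clq(G,k)$ and $\Clq(\overline G,k)$ have refutations of rank $d$. Also let $\omega_d(G)$ be the $d$-th Lov\'asz--Schrijver bound on the clique number. It is obtained by omitting the last two axioms in \eqref{eq:axioms}, applying $d$ lifting rounds, and maximizing $\sum_vx_v$ over the points at which all the derived functions are nonnegative.

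\begin{corollary}\label{cor:two}
There is an absolute constant $c>0$ such that, for all $n\ge3$:
\begin{itemize}
\item for every integer $k\ge2\log_2n$, we have $\ c\log n/\log^2k\le D(n,k)\le2\log_2n$;
\item for every $n$-vertex graph $G$ and every $d\ge1$, we have
\[
\max\{\omega_d(G),\omega_d(\overline G)\}\ge\exp\Big(c\sqrt{(\log n)/d}\Big).
\]
\end{itemize}
\end{corollary}

In particular, $D(n,k)=(\log n)^{1-o(1)}$ whenever $2\log_2n\le k\le\exp((\log n)^{o(1)})$. This range includes the parameters of Li's graphs. For $k=O(\log n)$, the two bounds on $D(n,k)$ differ by a factor of $O((\log\log n)^2)$, which we do not remove.

Our second result concerns the size of a certificate, and here the bound is sharp. A \emph{branch-and-bound refutation} of $\Clq(G,k)$ with \emph{leaf rank $d$} is a binary decision tree on the variables $x_v$ with the following property. At each leaf, the system $\Clq(G,k)$, together with the equations $x_v=0$ or $x_v=1$ on the path to that leaf, has a refutation of rank $d$. We assume that no variable is queried twice on a path. If $G$ has no $k$-clique, exhaustive search gives such a tree with leaf rank $0$ and $n^{O(k)}$ leaves.

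\begin{theorem}\label{thm:size}
For every $C_0>0$ there is $c>0$ such that the following holds for all sufficiently large $n$. Let $2\le k\le C_0\log n$ and $d\le c\log n/(\log\log n)^2$, and let $G$ be any $n$-vertex graph. Given branch-and-bound refutations of $\Clq(G,k)$ and $\Clq(\overline G,k)$ with leaf rank $d$, one of the two has at least $n^{c\log n}$ leaves.
\end{theorem}

\subsection{The Robust OR Polynomial and Outlines of the Proofs}

The robust OR polynomial of \cite{NT} is
\begin{equation}\label{eq:or}
Q_r(t_1,\ldots,t_r)=\prod_{i=1}^r(1+t_i)-\prod_{i=1}^r\Big(1+\big(1-\tfrac1r\big)t_i\Big).
\end{equation}
On $[-1,\infty)^r$, it is negative as soon as one input is close enough to $-1$. Its coefficients are nonnegative, so it sends positive semidefinite kernels to positive semidefinite kernels. A related use of nonnegative coefficients appears in the geometric lemma of Balister et al.\ \cite{BBCGHMST}. We use $Q_r$ through the following statement.

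\begin{lemma}\label{lem:obtuse}
For $r,k\ge2$ there is a number $M=M(r,k)\le\exp(O(r\log r\log^2k))$ with the following property. Let $A$ be a finite set, and let $y_i(v)$ be unit vectors, for $i\in[r]$ and $v\in A$. Suppose that for all distinct $u,v\in A$ there is $i\in[r]$ with $\ip{y_i(u)}{y_i(v)}\le-1/k$. Then $|A|\le M$.
\end{lemma}

This lemma is due to Narang and Tang, since it is a special case of their quasi-tensorization theorem. We include a short proof. It follows their scheme, with their quadrature compressor replaced by Newman's product \cite{Newman}. Beigel, Reingold and Spielman \cite{BRS} used the same product to combine threshold conditions.

\paragraph{Rank.}
A refutation of high rank need not come with any vectors to which Lemma~\ref{lem:obtuse} applies. Our main step produces such vectors. We evaluate derived functions at the points $\kappa e_v$, which one may think of as a single vertex repeated $\kappa$ times. These points are infeasible, but the vertices $v$ at which a derived function is negative always form a set that has itself been refuted.

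Now suppose that a set $U$ is refuted in $a+1$ rounds, while only much smaller subsets of $U$ are refuted in $a$ rounds. Then each premise of the last round is nonnegative at almost all of the test points. We deduce that the squares in \eqref{eq:lift} must supply the contradiction on almost every edge. They therefore give a vector coloring, in the sense of \cite{KMS}, of almost all edges in $U$. By Lemma~\ref{lem:obtuse}, this cannot happen in all colors at once. Hence some color can give up one round on a subset that is only quasipolynomially smaller. We iterate this as in the argument of Erd\H{o}s and Szekeres \cite{ESzek}, with ranks in place of clique sizes.

\paragraph{Size.}
The rank bound gives a color and a large set in which no large subset has a refutation of rank $d$. A decision tree cannot stop while many vertices of this set remain available. Since large subsets of a Ramsey graph are dense, the tree must branch in polynomially many ways at each of $\Omega(\log n)$ levels.

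\subsection{Organization of the Paper}

Section~\ref{sec:rank} proves Lemma~\ref{lem:obtuse}, Theorem~\ref{thm:rank} and Corollary~\ref{cor:two}. Section~\ref{sec:size} proves Theorem~\ref{thm:size}, and Section~\ref{sec:conclusion} lists what remains open.

\paragraph{Notation.}
Logarithms are natural unless a base is shown. We write $\overline G$ for the complement of $G$, $G[U]$ for the subgraph induced on $U$, and $\omega(G)$ for the clique number. The standard basis vectors are $e_v$, and $\mathbf 1_S=\sum_{v\in S}e_v$. The empty set counts as a clique, and every vertex is a common neighbor of it.

\section{Rank Lower Bounds for Every Coloring}\label{sec:rank}

We begin with the composition step.

\begin{proof}[Proof of Lemma~\ref{lem:obtuse}]
Let $J=\lceil\log_2k\rceil$, let $L$ be the least integer with $9^L\ge11r$, and put
\[
P(z)=\prod_{j=0}^{J}(1+2^{-j}z)^{2L}.
\]
Write $P=H+F$, where $H$ is even and $F$ is odd. Both parts have nonnegative coefficients. On the real line, $P\ge0$ and $H\ge1$. If $1\le t\le k$, then $t\le2^j\le2t$ for some $j\in\{0,\ldots,J\}$. Therefore
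\begin{equation}\label{eq:newman}
P(-t)=P(t)\prod_{j=0}^J\Big(\frac{2^j-t}{2^j+t}\Big)^{2L}\le9^{-L}P(t)\le2\cdot9^{-L}H(-t).
\end{equation}

We use $T=F/H$ as the compressor. Set $\lambda=1-1/r$ and $R=H+\lambda F=\lambda P+H/r$. Composing with \eqref{eq:or} and clearing denominators gives
\[
\Phi(z_1,\ldots,z_r)=Q_r\big(T(z_1),\ldots,T(z_r)\big)\prod_{i=1}^rH(z_i)=\prod_{i=1}^rP(z_i)-\prod_{i=1}^rR(z_i).
\]
This polynomial has nonnegative coefficients, because it equals
\[
\sum_{I\subseteq[r]}(1-\lambda^{|I|})\prod_{i\in I}F(z_i)\prod_{i\notin I}H(z_i).
\]
On the whole real line we have $R\ge1/r$ and $0\le P/R\le1/\lambda$. On $[-k,-1]$, inequality \eqref{eq:newman} gives $P/R\le rP/H\le2/11$. Note that $\lambda^{-(r-1)}\le e$ and $2e/11<1/2$. Hence, if some $z_i$ lies in $[-k,-1]$, then
\[
\Phi(z_1,\ldots,z_r)\le-\frac12\prod_{i=1}^rR(z_i)\le-\frac12r^{-r}.
\]

Let $Z_i(u,v)=k\ip{y_i(u)}{y_i(v)}$. By the Schur product theorem, the kernel $K=\Phi(Z_1,\ldots,Z_r)$ on $A$ is positive semidefinite. Its diagonal entries are at most $P(k)^r$, and its other entries are at most $-\frac12r^{-r}$. Since the sum of all its entries is nonnegative,
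\[
|A|\le1+2r^rP(k)^r\le1+2r^r(1+k)^{2rL(J+1)}=:M. \qedhere
\]
\end{proof}

The next lemma shows that derivations can be restricted to neighborhoods. It also explains our choice of test points.

\begin{lemma}\label{lem:restrict}
Let $\calC$ be obtained from $\Clq(G,U,\kappa)$ by at most $a$ rounds. Let $S\subseteq U$ be a clique with $\kappa':=\kappa-|S|\ge1$, and let $A\subseteq U\setminus S$ be a nonempty set of common neighbors of $S$. Suppose that some $f\in\calC$ satisfies
\[
f(\mathbf 1_S+\kappa'e_v)<0\qquad\text{for every }v\in A.
\]
Then $\Clq(G,A,\kappa')$ has a refutation of rank $a$. The same holds if the original system also contains some of the equations $x_v=1$ with $v\in S$ and $x_v=0$ with $v\in U\setminus(S\cup A)$.
\end{lemma}

\begin{proof}
Let $\rho$ be the substitution that sets $x_v=1$ for $v\in S$ and $x_v=0$ for $v\notin S\cup A$. It sends every original axiom to a nonnegative constant or to an axiom of $\Clq(G,A,\kappa')$. For the axioms $1-x_u-x_v$, this uses that $S$ is a clique and is completely joined to $A$. The additional equations are sent to $0$.

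We claim that $\rho(\calC)\subseteq\calC'$, where $\calC'$ is obtained from $\Clq(G,A,\kappa')$ by the same sequence of rounds. This follows by induction on the number of rounds. For a cutting round, it is enough that $\rho$ preserves integrality of the coefficients. For a lifting round, apply $\rho$ to \eqref{eq:lift}. The squares and the terms with $v\in A$ keep their form. The terms with $v\notin A$ become members of the previous cone. That cone is contained in the lifted one, since $g=x_wg+(1-x_w)g$ for any $w\in A$.

Now let $\phi_v=\rho(f)(\kappa'e_v)<0$ and $\varepsilon=\min_{v\in A}|\phi_v|$. The function
\[
\rho(f)+\sum_{v\in A}\frac{|\phi_v|-\varepsilon}{\kappa'}\,x_v
\]
belongs to $\calC'$ and equals $-\varepsilon$ at each point $\kappa'e_v$. These points affinely span the hyperplane $\sum_{v\in A}x_v=\kappa'$. So the function differs from $-\varepsilon$ by a multiple of $\sum_{v\in A}x_v-\kappa'$. Hence $-\varepsilon\in\calC'$, and thus $-1\in\calC'$.
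\end{proof}

Fix $k\ge2$. Call a nonempty set $U$ \emph{$a$-easy for $G$} if $\Clq(G,U,\kappa)$ has a refutation of rank $a$ for some integer $1\le\kappa\le k$. Necessarily $\kappa\ge2$, because a single vertex is a clique. Taking $S=\emptyset$ and $f=-1$ in Lemma~\ref{lem:restrict} shows that nonempty subsets of $a$-easy sets are $a$-easy.

The following lemma is the main step. It says that a round which makes much progress yields an approximate vector coloring. We prove it in Subsection~\ref{subsec:round}.

\begin{lemma}\label{lem:round}
Let $a\ge0$ and $s\ge2k$. Suppose that $U$ is $(a+1)$-easy for $G$, and that every subset of $U$ that is $a$-easy for $G$ has fewer than $s$ vertices. Then there are unit vectors $y(v)$, $v\in U$, such that
\[
\ip{y(u)}{y(v)}\le-\frac1k
\]
for all but at most $14ks|U|$ edges $uv$ of $G[U]$.
\end{lemma}

We can now prove a version of Theorem~\ref{thm:rank} in which each color has its own rank.

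\begin{proposition}\label{prop:main}
Let $G_1,\ldots,G_r$ be graphs on a common vertex set whose union is complete, and set $B=30rk\,M(r,k)$. If $U$ is $a_i$-easy for $G_i$ for every $i\in[r]$, then
\[
|U|<2k\,B^{a_1+\cdots+a_r}.
\]
\end{proposition}

\begin{proof}
We use induction on $a_1+\cdots+a_r$. If $|U|\ge2k$ and $\kappa\le k$, then the point with all coordinates equal to $\kappa/|U|$ satisfies the axioms \eqref{eq:axioms}. So a $0$-easy set has fewer than $2k$ vertices. This proves the claim whenever some $a_i$ is zero.

Suppose that all $a_i$ are positive, and put $s=2kB^{a_1+\cdots+a_r-1}$. Fix a color $i$. A subset of $U$ that is $(a_i-1)$-easy for $G_i$ is also $a_j$-easy for $G_j$ for every $j\ne i$. By induction, it has fewer than $s$ vertices. Lemma~\ref{lem:round} therefore gives unit vectors $y_i(v)$ with $\ip{y_i(u)}{y_i(v)}\le-1/k$ on all but at most $14ks|U|$ edges of $G_i[U]$.

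The exceptional edges of all the colors form a graph on $U$ of average degree at most $28rks$. By Tur\'an's theorem, some $A\subseteq U$ of size at least $|U|/(1+28rks)$ contains no exceptional edge. Every pair of distinct vertices of $A$ is an edge of some $G_i$, so Lemma~\ref{lem:obtuse} applies to $A$. We conclude that
\[
|U|\le(1+28rks)\,M(r,k)<Bs. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
The whole vertex set is $d$-easy for each $G_i$. Proposition~\ref{prop:main} gives $n<2kB^{rd}$, and Lemma~\ref{lem:obtuse} gives $\log B=O(r\log r\log^2k)$.
\end{proof}

\begin{remark}
The argument tolerates much stronger axioms. Fix $m\ge2$, and add every affine inequality in at most $m$ variables that holds for all cliques of $G[U]$. This family is closed under the substitutions in Lemma~\ref{lem:restrict}. If $|U|\ge mk$, then on any $m$ coordinates the uniform point $\kappa/|U|$ is a convex combination of $0$ and the vectors $e_v$, so it satisfies the new axioms. The same induction then gives $n<mkB^{rd}$. For instance, taking $m=\lfloor\sqrt n\rfloor$ changes only the constant in Theorem~\ref{thm:rank}.
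\end{remark}

\subsection{Proof of Corollary~\ref{cor:two}}

\begin{proof}
We first note that if $k>\omega_d(G)$, then $\Clq(G,k)$ has a refutation of rank $d$. Indeed, after $d$ lifting rounds, there is no point at which all the derived functions are nonnegative. By compactness of $[0,1]^{V(G)}$, the same is true of finitely many of them. Farkas' lemma expresses $-1$ as a nonnegative combination of these.

For the second item, let $w=\max\{\omega_d(G),\omega_d(\overline G)\}$, which is at least $2$, and let $k=\lfloor w\rfloor+1\le w^2$. Theorem~\ref{thm:rank} with $r=2$ gives $\log n=O(d\log^2w)$, as required.

For the upper bound in the first item, take an $n$-vertex graph $G$ with $\omega(G),\omega(\overline G)<2\log_2n$, which exists by \cite{Erdos}. Lov\'asz and Schrijver \cite{LS} proved that $\omega_d(G)=\omega(G)$ whenever $d\ge\omega(G)$. Together with the first paragraph, this gives $D(n,k)\le2\log_2n$.

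The lower bound is Theorem~\ref{thm:rank} with $r=2$. Here, as in that theorem, the minimum defining $D(n,k)$ is taken over $d\ge1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:round}}\label{subsec:round}

\begin{proof}
Choose $2\le\kappa\le k$ such that $\Clq(G,U,\kappa)$ has a refutation of rank $a+1$. Rounds only enlarge the cone, so we may assume that there are exactly $a+1$ of them. Let $\calC$ be the cone after the first $a$ rounds. For distinct $u,v\in U$, define the integer points
\[
p_v=\kappa e_v,\qquad p_{uv}=e_u+(\kappa-1)e_v.
\]
Every affine function $f$ satisfies
\begin{equation}\label{eq:affine}
\kappa f(p_{uv})=f(p_u)+(\kappa-1)f(p_v).
\end{equation}
Apply Lemma~\ref{lem:restrict} with $S=\emptyset$ and with $S=\{u\}$. By the hypothesis on $a$-easy subsets, every $f\in\calC$ has the following two properties.
\begin{enumerate}
\item[(P1)] Fewer than $s$ vertices $v\in U$ satisfy $f(p_v)<0$.
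\item[(P2)] For each $u\in U$, fewer than $s$ neighbors $v\in U$ of $u$ satisfy $f(p_{uv})<0$.
\end{enumerate}

\paragraph{Case 1: the last round is a cutting round.}
We show that $G[U]$ has at most $\kappa s|U|$ edges, so that any choice of unit vectors works. Suppose not. Then there is a nonempty set $A\subseteq U$ such that $G[A]$ has minimum degree at least $\kappa s$.

Let $f$ be a generator of the final cone. Either $f\in\calC$, or $f$ has integer coefficients and $f+\theta\in\calC$ for some $\theta<1$. In the second case, $f+\theta$ is negative at every integer point where $f$ is negative. So $f$ satisfies (P1) and (P2) in both cases.

We claim that $\sum_{v\in A}f(p_v)\ge0$. Let $u\in A$ minimize $f(p_u)$ and write $f(p_u)=-t$. We may assume that $t>0$. By (P1), the negative terms of the sum total at least $-st$. By (P2) and \eqref{eq:affine}, at least $(\kappa-1)s$ neighbors $v\in A$ of $u$ have $f(p_v)\ge t/(\kappa-1)$. These terms total at least $st$, which proves the claim. The claim passes to nonnegative combinations of generators. Hence the final cone does not contain $-1$, a contradiction.

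\paragraph{Case 2: the last round is a lifting round.}
We have a polynomial identity
\begin{equation}\label{eq:last}
-1=\sum_{z\in U}x_zg_z+\sum_{z\in U}(1-x_z)h_z+\sum_{z\in U}c_z(x_z^2-x_z)+\Big\|w_0+\sum_{z\in U}x_zw_z\Big\|^2,
\end{equation}
where $g_z,h_z\in\calC$, and $w_0,w_z$ are vectors in a Euclidean space of positive dimension. Define
\[
W_v=w_0+\kappa w_v,\qquad b_{zv}=h_z(p_v),\qquad \sigma_v=\sum_{z\ne v}b_{zv},\qquad \beta_v=\Big(\sum_{z\ne v}b_{zv}^2\Big)^{1/2}.
\]

Fix an edge $uv$ of $G[U]$. Define a linear functional $\Lambda$ on polynomials of degree at most two by
\[
\Lambda(1)=1,\qquad\Lambda(x_u)=\Lambda(x_v)=\Lambda(x_u^2)=\Lambda(x_v^2)=\frac\kappa2,\qquad\Lambda(x_ux_v)=\frac{\kappa(\kappa-1)}2,
\]
and let $\Lambda$ vanish on all other monomials. Then $\Lambda(x_z^2-x_z)=0$ for every $z$. For affine $f$, we have $\Lambda(x_zf)=0$ when $z\notin\{u,v\}$, and
\[
\Lambda(f)=\frac{f(p_u)+f(p_v)}2,\qquad\Lambda(x_uf)=\frac\kappa2f(p_{uv}),\qquad\Lambda(x_vf)=\frac\kappa2f(p_{vu}).
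\]
Together with \eqref{eq:affine}, this gives
\begin{align*}
2\Lambda\Big(\sum_z(1-x_z)h_z\Big)
&=\sum_z(b_{zu}+b_{zv})-\big(b_{uu}+(\kappa-1)b_{uv}\big)-\big(b_{vv}+(\kappa-1)b_{vu}\big)\\
&=\big(\sigma_v-(\kappa-1)b_{uv}\big)+\big(\sigma_u-(\kappa-1)b_{vu}\big).
\end{align*}
The value of $\Lambda$ on the last term of \eqref{eq:last} is
\begin{align*}
&\|w_0\|^2+\kappa\ip{w_0}{w_u+w_v}+\frac\kappa2\big(\|w_u\|^2+\|w_v\|^2\big)+\kappa(\kappa-1)\ip{w_u}{w_v}\\
&\qquad=\frac{\kappa-1}{\kappa}\ip{W_u}{W_v}+\frac{\|W_u\|^2+\|W_v\|^2}{2\kappa}.
\end{align*}

Call an ordered pair $(u,v)$ of adjacent vertices \emph{good} if
\begin{equation}\label{eq:good}
g_u(p_{uv})\ge0\qquad\text{and}\qquad\sigma_v\ge(\kappa-1)b_{uv}.
\end{equation}
If both $(u,v)$ and $(v,u)$ are good, then applying $\Lambda$ to \eqref{eq:last} and multiplying by $\kappa$ gives
\[
-\kappa\ge(\kappa-1)\ip{W_u}{W_v}+\frac{\|W_u\|^2+\|W_v\|^2}2\ge(\kappa-1)\ip{W_u}{W_v}+\|W_u\|\,\|W_v\|.
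\]
In particular, $W_u$ and $W_v$ are nonzero. Set $y(v)=W_v/\|W_v\|$, and let $y(v)$ be any unit vector when $W_v=0$. On every edge that is good in both orders, we get $\ip{y(u)}{y(v)}\le-1/(\kappa-1)\le-1/k$.

It remains to count the pairs that are not good. By (P2), the first condition in \eqref{eq:good} fails for at most $s|U|$ pairs. For the second condition, we use that every partial sum of the functions $h_z$ belongs to $\calC$. Let
\[
X=\{v\in U:\sigma_v<\beta_v/2\}.
\]
Choose independent uniform signs $\xi_z\in\{\pm1\}$ for $z\in U$, and let $h=\sum_{z:\,\xi_z=1}h_z\in\calC$. Fix $v\in X$. Then $\beta_v>0$, since otherwise $\sigma_v=\beta_v=0$. The random variable $Y=\sum_{z\ne v}\xi_zb_{zv}$ is symmetric, with $\mathbb EY^2=\beta_v^2$ and $\mathbb EY^4\le3\beta_v^4$. By the Paley--Zygmund inequality,
\[
\mathbb P[Y\le-\beta_v/2]=\frac12\,\mathbb P[Y^2\ge\beta_v^2/4]\ge\frac12\cdot\frac{(3/4)^2}{3}=\frac3{32}.
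\]
Independently of $Y$, we have $\xi_v=-1$ with probability $1/2$. When both events occur, $h(p_v)=(\sigma_v+Y)/2<0$. Thus $\mathbb P[h(p_v)<0]\ge3/64$ for each $v\in X$. Since (P1) holds for every outcome of $h$, taking expectations gives $|X|\le64s/3\le22s$. So at most $22s|U|$ pairs $(u,v)$ have $v\in X$.

Finally, suppose that $v\notin X$ and that the second condition in \eqref{eq:good} fails for $(u,v)$. Then $b_{uv}>\beta_v/(2\kappa)$. By the definition of $\beta_v$, this happens for at most $4\kappa^2$ vertices $u$. Using $s\ge2k$ and $k\ge2$, the total number of pairs that are not good is at most
\[
(s+22s+4k^2)\,|U|\le14ks|U|. \qedhere
\]
\end{proof}

\section{Optimal Size Bounds for Branch-and-Bound}\label{sec:size}

In this section, we prove Theorem~\ref{thm:size}. We count leaves in the manner familiar from lower bounds for tree-like resolution \cite{BGL,LPRT}. The new input is Proposition~\ref{prop:main}, which prevents the tree from stopping early. We also need the following theorem of Erd\H{os} and Szemer\'edi.

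\begin{fact}[\cite{ESzem}]\label{fact:dense}
For every $C_1>0$ there are $\delta\in(0,1)$ and $m_0$ such that every graph on $m\ge m_0$ vertices with no clique or independent set of size at least $C_1\log m$ has at least $\delta m^2$ edges.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Since both refutations exist, $G$ has no clique or independent set of size $k$. Apply Fact~\ref{fact:dense} with $C_1=4C_0$. For large $n$, every set of $m\ge n^{1/4}$ vertices spans at least $\delta m^2$ edges in each of $G$ and $\overline G$. Put $\gamma=\delta/4$.

Take $r=2$ in Proposition~\ref{prop:main}, so that $\log B=O((\log\log n)^2)$. If $c$ is small enough, then $2kB^{2d}\le n^{1/4}$. Hence every set that is $d$-easy for both $G$ and $\overline G$ has fewer than $n^{1/4}$ vertices.

We now choose a color. If no set of size at least $\sqrt n$ is $d$-easy for $G$, put $\Gamma=G$, $U=V(G)$ and $s=\sqrt n$. Otherwise, let $U$ be such a set, and put $\Gamma=\overline G$ and $s=n^{1/4}$. In both cases $s\ge n^{1/4}$ and $|U|\ge sn^{1/4}$, and every subset of $U$ that is $d$-easy for $\Gamma$ has fewer than $s$ vertices.

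Consider the tree that refutes $\Clq(\Gamma,k)$. We prove the following claim by induction on $j\ge0$.

\begin{quote}
Suppose that the vertices set to $1$ on the path to some node form a clique $S$ of $\Gamma$. Let $W\subseteq U$ be a set of common neighbors of $S$, none of which is assigned on that path. If $|W|\ge2s\gamma^{-j}$, then the subtree at this node has at least $s^j$ leaves.
\end{quote}

The case $j=0$ is trivial. For $j\ge1$, follow the $0$-branches from the node until a leaf is reached. Let $W'$ be the set of vertices of $W$ queried along the way, and let $A=W\setminus W'$. We have $|S|<k$, because $\Gamma$ has no $k$-clique. If $A$ is nonempty, apply Lemma~\ref{lem:restrict} with $f=-1$ to the refutation at this leaf. It shows that $A$ is $d$-easy for $\Gamma$. Thus $|A|<s\le|W|/2$, and so
\[
m:=|W'|\ge|W|/2\ge n^{1/4}.
\]

Order $W'$ by the time at which its vertices are queried. The graph $\Gamma[W']$ has at least $\delta m^2$ edges. Hence at least $\delta m/2$ vertices $v\in W'$ have at least $\delta m/2$ later neighbors in $W'$. Observe that
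\[
\delta m/2\ge\gamma|W|\ge2s\gamma^{-(j-1)}\ge s.
\]
For each such $v$, apply the induction hypothesis to the child reached by setting $x_v=1$, with the clique $S\cup\{v\}$ and the set of later neighbors of $v$. This gives at least $s$ disjoint subtrees, each with at least $s^{j-1}$ leaves, and proves the claim.

Finally, apply the claim at the root, with $S=\emptyset$, $W=U$ and $j=\lfloor\log(n^{1/4}/2)/\log(1/\gamma)\rfloor$. The tree has at least $n^{j/4}$ leaves, which is at least $n^{c\log n}$ when $c$ is small enough in terms of $C_0$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We showed that no Ramsey graph has a Lov\'asz--Schrijver certificate of low rank (Theorem~\ref{thm:rank} and Corollary~\ref{cor:two}). We also showed that pruning with such certificates can improve exhaustive search only by a constant factor in the exponent (Theorem~\ref{thm:size}). The rank bound uses no pseudorandomness of the graph. It uses only that the colors cover all pairs, and the robust OR polynomial turns this fact into an obstruction at every round.

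Two questions remain. The first concerns the factor $(\log\log n)^2$, which comes from applying Lemma~\ref{lem:obtuse} afresh in each round. We expect that it can be removed.

\begin{conjecture}
For every $C_0\ge2$ there is $c>0$ such that $D(n,k)\ge c\log n$ whenever $2\log_2n\le k\le C_0\log_2n$.
\end{conjecture}

The second concerns sum-of-squares, which our results do not cover. The proof of Lemma~\ref{lem:round} relies on the squares in \eqref{eq:lift} being squares of affine functions, so that they define a kernel on pairs of vertices. Squares of higher degree define kernels on pairs of cliques, and we do not know how to compose these across colors.

\begin{problem}
Is there a family of $n$-vertex graphs for which sum-of-squares proofs of constant degree rule out both cliques and independent sets of size $O(\log n)$?
\end{problem}

\end{document}
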